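\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathscr O}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sS}{\mathscr S}
\newcommand{\sT}{\mathscr T}
\newcommand{\KK}{\mathrm{K3}^{[2]}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Subcanonical Lagrangian surfaces]{Subcanonical Lagrangian surfaces on hyper-K\"ahler fourfolds come from cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the smooth subcanonical Lagrangian surfaces on very general polarized hyper-K\"ahler manifolds of type $\KK$. Over all degrees of the polarization there is a single family: the surfaces of lines on the hyperplane sections of a cubic fourfold. We also show that the existence theorem for sheaves on K3 surfaces fails for atomic sheaves in dimension four.
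\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A smooth curve on a K3 surface is Lagrangian. By adjunction it is also \emph{subcanonical}, meaning that its canonical bundle is the restriction of a line bundle on the ambient variety. Such curves exist for every degree of the polarization, and their relative Jacobians give infinitely many deformation types of hyper-K\"ahler (HK) manifolds.

The basic example in dimension four is the variety of lines $F(Y)$ of a smooth cubic fourfold \cite{BD}. If $\sS$ is the tautological bundle, the zero loci of sections of $\sS^\vee$ are the Lagrangian surfaces $F(Y_H)$ of lines on hyperplane sections \cite{Voi}. Donagi and Markman \cite{DM} equipped their relative Picard scheme with a symplectic form, and Laza, Sacc\`a and Voisin \cite{LSV} compactified it to a manifold of type OG10. Bottini \cite{Bot2} showed that this compactification is a component of a moduli space of sheaves on $F(Y)$, and transformed it into a moduli space of stable bundles.

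One would like to repeat this for other polarizations, or with surfaces of higher degree, in the hope of finding new HK manifolds. Our main result is that there are no other surfaces of this kind.

\begin{Thm}\label{thm:Main}
Let $(X,\lambda)$ be a very general polarized HK manifold of type $\KK$, of any degree and divisibility. Let $Z\subset X$ be a smooth Lagrangian surface such that $\omega_Z$ is the restriction of a line bundle on $X$. Then $X=F(Y)$ for a smooth cubic fourfold $Y$, and $Z=F(Y_H)$ for a hyperplane section $Y_H$.
\end{Thm}

In particular, $\sS^\vee$ is the only rank two bundle on such a fourfold with a section whose zero scheme is a smooth Lagrangian surface. The proof also shows that, on a general $F(Y)$, it is the only slope stable rank two bundle with its Chern classes.

The second result allows arbitrary singularities. We write $q=q(\lambda)$ for the Beauville--Bogomolov--Fujiki square.

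\begin{Thm}\label{thm:Gap}
Let $(X,\lambda)$ be as above, and let $Z$ be a non-zero effective sum of Lagrangian surfaces on $X$.
\begin{enumerate}
\item If $\lambda$ has divisibility $1$ and $q\neq2$, then $c_2(X)\cdot Z\geq48$.
\item If $\lambda$ has divisibility $2$ and $q\neq6$, then $c_2(X)\cdot Z\geq 48q/(q+10)\geq 28$.
\end{enumerate}
\end{Thm}

Both exceptions are necessary. The intersection number is $9$ for $F(Y_H)$, and it is $24$ for the fixed surface of the involution of a double EPW sextic \cite{Fer}. So these two families of fourfolds are characterized by the presence of a Lagrangian surface with $c_2(X)\cdot Z\le24$ on the very general member.

\subsection{Atomic sheaves}
Atomic sheaves were introduced by Markman \cite{Mar} and Beckmann \cite{Bec} as the higher-dimensional counterpart of sheaves on K3 surfaces; see the surveys \cite{BMS,OGs}. For $X$ of type $\KK$, the cohomology $H^*(X,\Q)$ is the traceless symmetric square of the extended Mukai lattice
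\[
\widetilde H(X,\Q)=\Q\alpha\oplus H^2(X,\Q)\oplus\Q\beta .
\]
A non-zero Mukai vector is atomic if it is proportional to the projection of $\tilde v^2$ for some $\tilde v\in\widetilde H(X,\Q)$, its extended Mukai vector.

On a K3 surface, every integral Hodge Mukai vector of positive square is, up to sign, the Mukai vector of a semistable sheaf \cite{Yos}. The analogous statement for atomic vectors is false.

\begin{Cor}\label{cor:Empty}
Let $(X,\lambda)$ be very general with $q=10$, and let $\mathbf v=\lambda^2-\frac13c_2(X)$. Then $\mathbf v$ is a Hodge class and is the Mukai vector of an element of $K^0_{\mathrm{top}}(X)$. It is atomic, and its extended Mukai vector has positive square. No coherent sheaf on $X$ has Mukai vector $\pm\mathbf v$.
\end{Cor}

\subsection{Strategy of the proof}
Both theorems are proved by specializing $X$ to a Hilbert square $S^{[2]}$ and passing to its double cover $B$, the blow-up of the diagonal in $S\times S$.

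\subsubsection{Surfaces}
A Lagrangian cycle on $S^{[2]}$ gives a correspondence on $S$ which changes the sign of the symplectic form. If the bounds of Theorem \ref{thm:Gap} fail, this correspondence has degree one. Then $S$ has an antisymplectic automorphism, which forces it to be a double plane.

\subsubsection{Bundles}
For Theorem \ref{thm:Main}, numerical considerations leave the degrees $q=2$ and $q=6$, with infinitely many possible classes for $Z$ in each. We have no control over the flat limit of $Z$. We specialize instead the rank two bundle attached to $Z$ by the Serre construction, since it has a semistable limit. The pullback of this limit violates Bogomolov's inequality on the fibers of $B\to S$. The destabilizing subsheaf produces an effective cycle of codimension two on $B$, and we test this cycle against suitable positive classes.

Only one case survives, and there the inequality is an equality. This determines the limit sheaf. A tangent space computation on the Hilbert scheme then identifies the original bundle with $\sS^\vee$.

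\subsection{Related works}
The closest earlier work is \cite[Section 7]{Mar}. There Markman computes the class of a smooth Lagrangian surface whose canonical class is proportional to $\lambda|_Z$, and obtains arithmetic restrictions on it. We claim no novelty for Section \ref{sec:Numerics}, where we rederive what we need. The new point of Theorem \ref{thm:Main} is to exclude the infinitely many remaining numerical solutions and to prove uniqueness for the last one.

The limit surface in Section \ref{sec:Proof} is Collino's degeneration of the surface of lines \cite{Col}, which Bottini used in \cite{Bot1}. We use the description of its normal bundle from \cite{Bot2}. Combining the Serre construction with Bogomolov instability is Reider's method \cite{Rei}. O'Grady \cite{OG} proved uniqueness of certain modular bundles by specializing to Lagrangian fibrations; the bundles considered here are not modular. Ottem \cite{Ott} used specialization to Hilbert squares to study effective cycles.

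We do not obtain a classification of all smooth atomic Lagrangian surfaces. For those, $\omega_Z$ is only required to be numerically proportional to $\lambda|_Z$, so the Serre construction is not available. The fixed surface of a double EPW sextic is an example, and it shows that Theorem \ref{thm:Main} is false under this weaker hypothesis. Nor do we settle the connectedness question raised in \cite{Bot2}.

\subsection{Structure of the paper}
Section \ref{sec:Numerics} contains the numerical preliminaries and the Serre construction. In Section \ref{sec:Hilb} we study cycles on the Hilbert square, and prove Theorem \ref{thm:Gap} and Corollary \ref{cor:Empty}. In Section \ref{sec:Limits} we classify the possible limits of the Serre bundles. In Section \ref{sec:Proof} we prove Theorem \ref{thm:Main}.

\subsection{Notations and conventions}
\begin{itemize}
\item We work over $\C$. Very general means outside countably many proper closed subsets.
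\item Polarizations are primitive. Their divisibility is $1$ or $2$, and in the second case $q\equiv6\pmod 8$. For fixed degree and divisibility the moduli space is irreducible \cite{GHS}. For $q=6$ and divisibility $2$, its general member is a variety of lines with the Pl\"ucker polarization \cite{BD}.
\item We write $(\ ,\ )$ for the Beauville--Bogomolov--Fujiki pairing, and $F(k)$ for $F\otimes\sO(k\lambda)$.
\item The discriminant of a rank two sheaf is $\Delta(F)=4c_2(F)-c_1(F)^2$.
\end{itemize}

\section{Lagrangian classes}\label{sec:Numerics}

\subsection{Review: intersection numbers}
For $X$ of type $\KK$ we have $H^4(X,\Q)=\mathrm{Sym}^2H^2(X,\Q)$ and
\[
\int_X y^4=3(y,y)^2,\qquad \int_Xc_2(X)\,y^2=30(y,y),\qquad\int_Xc_2(X)^2=828 .
\]
Let $\lambda$ be a class of type $(1,1)$ with $q=(\lambda,\lambda)>0$. For $t\in\Q$ set
\begin{equation}\label{eq:Class}
\zeta_t=\frac{5t}{4q}\,\lambda^2-\frac t{24}\,c_2(X).
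\end{equation}
For $y,y'\in H^2(X,\C)$, the formulas above give
\begin{equation}\label{eq:Numbers}
\zeta_t\cdot y\,y'=\frac{5t}{2q}(\lambda,y)(\lambda,y'),\qquad
\zeta_t\cdot c_2(X)=3t,\qquad \zeta_t\cdot\zeta_{t'}=3tt'.
\end{equation}

Let $\sigma$ be the symplectic form. For every surface $\Sigma\subset X$ we have $\int_\Sigma\sigma\bar\sigma\ge0$, with equality if and only if $\Sigma$ is Lagrangian. Since $\zeta_t\cdot\sigma\bar\sigma=0$, all the components of an effective cycle of class $\zeta_t$ are Lagrangian. The converse holds in Picard rank one.

\begin{Lem}\label{lem:Class}
Assume that $\Pic(X)=\Z\lambda$ with $\lambda$ ample. Then every Lagrangian surface in $X$ has class $\zeta_t$ for some $t>0$.
\end{Lem}

\begin{proof}
The kernel of the pullback of $H^2(X,\Q)$ to a resolution of the surface is a Hodge substructure containing $\sigma$. Hence it contains the transcendental part $\lambda^\perp$. So the integral of $y^2$ over the surface is a positive constant times $(\lambda,y)^2$. We conclude by \eqref{eq:Numbers} and Poincar\'e duality.
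\end{proof}

\subsection{The Serre bundle}
In the rest of this section we assume $\Pic(X)=\Z\lambda$. We let $Z\subset X$ be a smooth Lagrangian surface of class $\zeta_t$, with $\omega_Z\cong\sO_Z(a)$ for an integer $a$. Any two Lagrangian surfaces meet by \eqref{eq:Numbers}, so $Z$ is connected.

\begin{Lem}[{cf.\ \cite[Section 7]{Mar}}]\label{lem:Cases}
The integer $a$ is positive and odd, and one of the following holds.
\begin{enumerate}
\item[(A)] $q=2$, $6t=5a^2+3$, and $a\geq3$.
\item[(B)] $q=6$, $2t=5a^2+1$, and $\lambda$ has divisibility $2$.
\end{enumerate}
\end{Lem}

\begin{proof}
The normal bundle of $Z$ is $\Omega_Z$. Thus \eqref{eq:Numbers} gives $c_2(Z)=3t^2$ and $2c_2(Z)-K_Z^2=3t$. So the signature of $Z$ is $-t$, which shows that $t$ is an integer, and
\[
K_Z^2=3t(2t-1),\qquad \chi(\sO_Z)=\frac{t(3t-1)}4 .
\]
We also have $K_Z^2=a^2\lambda^2\cdot Z=5a^2qt/2$, hence
\begin{equation}\label{eq:Dioph}
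5a^2q=6(2t-1).
\end{equation}
Since $q$ is even, $a$ is odd. If $a<0$, then $Z$ is a del Pezzo surface and $t(3t-1)=4$, which has no positive integer solution. So $a>0$.

Choose an integral class $y$ with $(\lambda,y)=2$. Then $Z\cdot y^2=10t/q$ is an integer. Since $25a^2q=60t-30$, it follows that $q$ divides $30$. If $q=30$, then $3\mid t$ and $25a^2=2t-1$, which is impossible modulo $3$. If $q=10$, then $25a^2=6t-3$ gives $t\equiv2\pmod4$, and $\chi(\sO_Z)$ is not an integer.

If $q=2$, then \eqref{eq:Dioph} shows that $3\mid a$, and we get (A). If $q=6$, then $t=(5a^2+1)/2$ is odd. An integral class $y$ with $(\lambda,y)=1$ would give $Z\cdot y^2=5t/12\notin\Z$, so we get (B).
\end{proof}

\begin{Lem}\label{lem:Serre}
There is a rank two bundle $F$, unique up to isomorphism, fitting in an exact sequence
\[
0\to\sO_X\to F\to I_Z(a)\to0 .
\]
It is slope stable, with $c_1(F)=a\lambda$ and $c_2(F)=\zeta_t$.
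\end{Lem}

\begin{proof}
Kodaira vanishing gives $H^1(\sO_X(-a))=H^2(\sO_X(-a))=0$. Therefore
\[
\Ext^1(I_Z(a),\sO_X)\cong H^0(Z,\omega_Z(-a))=\C .
\]
By the Serre construction, the non-split extension is locally free.

Assume that $F$ is not slope stable, and let $k$ be maximal with $H^0(F(-k))\neq0$. Then $k\ge a/2>0$. So the composition $\sO_X(k)\to F\to I_Z(a)$ is non-zero, and $k<a$. By maximality, a non-zero section of $F(-k)$ does not vanish on a divisor. Hence $c_2(F(-k))=\zeta_t-k(a-k)\lambda^2$ is effective or zero. Its intersection with $\sigma\bar\sigma$ is negative, a contradiction.
\end{proof}

\section{Cycles on the Hilbert square}\label{sec:Hilb}

\subsection{Review: the double cover}
Let $S$ be a K3 surface with $\Pic(S)=\Z H$ and $H^2=e>0$. We normalize its symplectic form by $\int_S\sigma_S\bar\sigma_S=1$. Let $X_0=S^{[2]}$, so that $\Pic(X_0)=\Z H\oplus\Z\delta$ with $(\delta,\delta)=-2$.

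Let $B$ be the blow-up of the diagonal of $S\times S$, with exceptional divisor $E$. The projections $p_1,p_2:B\to S$ are smooth, and their fibers are blow-ups of $S$ at a point. The involution $\iota$ exchanging the factors defines a flat double cover $\rho:B\to X_0$.

We write $H_i$, $o_i$ and $\sigma_i$ for the pullbacks under $p_i$ of $H$, of the class of a point, and of $\sigma_S$. Then $\Pic(B)=\Z H_1\oplus\Z H_2\oplus\Z E$, and
\[
\rho^*H=H_1+H_2,\qquad\rho^*\delta=E,\qquad\rho^*\sigma=\sigma_1+\sigma_2 .
\]
The pullbacks of $\Omega_{X_0}$ and $\Omega_{S\times S}$ are subsheaves of $\Omega_B$, with quotients $\sO_E(-E)$ and $\sO_E(2E)$ respectively. Comparing Chern characters gives
\begin{equation}\label{eq:c2}
\rho^*c_2(X_0)=24(o_1+o_2)-3E^2 .
\end{equation}

For a real class $\Theta\in H^4(B)$ we set
\[
d_i(\Theta)=\Theta\cdot o_i,\qquad\tau(\Theta)=\Theta\cdot\sigma_1\bar\sigma_2 .
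\]
If $\Theta$ is an effective cycle, then $d_i(\Theta)$ is its degree over the $i$-th factor. Since $o_i=\sigma_i\bar\sigma_i$ in cohomology, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
|\tau(\Theta)|^2\le d_1(\Theta)\,d_2(\Theta)\qquad\text{for $\Theta$ effective.}
\end{equation}

Under $B\to S\times S$, the classes $E$ and $E^3$ push forward to zero, and $-E^2$ pushes forward to the diagonal. So, for $\xi=uH_1+vH_2-wE$, we have
\begin{equation}\label{eq:dxi}
d_1(\xi^2)=ev^2-w^2,\qquad d_2(\xi^2)=eu^2-w^2,\qquad\tau(\xi^2)=-w^2 .
\end{equation}
Similarly, for all $r,\kappa\in\Q$,
\begin{equation}\label{eq:Test}
H_1\cdot(rH_1+H_2-\kappa E)\cdot\xi^2=e^2(rv^2+2uv)-(r+1)ew^2-2e\kappa w(u+v).
\end{equation}
If $\lambda=bH-c\delta$ has square $q>0$, then $d_i(\rho^*\lambda^2)=q+c^2$. Also $d_i(\rho^*c_2(X_0))=27$ by \eqref{eq:c2}. Therefore
\begin{equation}\label{eq:Degree}
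d_i(\rho^*\zeta_t)=\frac{t\,(q+10c^2)}{8q}.
\end{equation}

\subsection{Lagrangian surfaces of small degree}

\begin{proof}[Proof of Theorem \ref{thm:Gap}]
By Lemma \ref{lem:Class} we have $[Z]=\zeta_t$, where $3t=c_2(X)\cdot Z>0$. Effectivity of $\zeta_t$ is a Zariski closed condition in polarized families. Since $X$ is very general, $\zeta_t$ is effective on every member of its moduli space.

If the divisibility is $1$, take $e=q$ and $\lambda=H$ on $X_0$. If it is $2$, take $e=(q+2)/4$ and $\lambda=2H-\delta$. In the notation of \eqref{eq:Degree}, we have $c=0$ and $c=1$ respectively.

A very general small deformation of $(X_0,\lambda)$ is polarized by $\lambda$, with the given degree and divisibility. So it carries an effective cycle of class $\zeta_t$. These cycles have bounded volume with respect to a smooth family of K\"ahler metrics. By Bishop's compactness theorem, $\zeta_t$ is the class of an effective cycle $Z_0$ on $X_0$. All the components of $Z_0$ are Lagrangian.

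The number $m=d_1(\rho^*Z_0)$ is a positive integer. Assume that $m=1$. Then one component of $\rho^*Z_0$ is birational to $S$ under $p_1$, and so defines a rational map $g:S\dashrightarrow S$. The form $\sigma_1+\sigma_2$ vanishes on this component, hence $g^*\sigma_S=-\sigma_S$. Integrating $g^*(\sigma_S\bar\sigma_S)$ shows that $g$ has degree one, so it is an automorphism. It fixes $H$ and acts as $-1$ on the transcendental lattice. Thus $1=-1$ on the discriminant group $\Z/e\Z$, that is $e=2$. These are the two excluded cases.

So $m\ge2$, and \eqref{eq:Degree} gives $3t\ge48q/(q+10c^2)$. In case (2) we have $q\ge14$, so this is at least $28$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Empty}]
We have $\mathbf v=\zeta_8$. By \eqref{eq:c2}, the class $\frac13c_2(X_0)$ equals $8[S_p]-\delta^2$, where $S_p$ is the surface of subschemes containing a given point $p$. So $\frac13c_2$ is integral on every manifold of type $\KK$, and $\mathbf v$ is integral.

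For $\eta\in K^0_{\mathrm{top}}(X)$, formula \eqref{eq:Numbers} gives
\[
\int_X\mathbf v\,\ch(\eta)\sqrt{\td_X}=\mathrm{rk}(\eta)+(\lambda,c_1(\eta))^2-\mathbf v\cdot c_2(\eta)\in\Z .
\]
The Euler pairing on $K^0_{\mathrm{top}}(X)$ is unimodular modulo torsion. Hence $\mathbf v$ is the Mukai vector of a topological K-theory class.

The projection of $\lambda^2\in\mathrm{Sym}^2\widetilde H(X,\Q)$ to $H^*(X,\Q)$ is a non-zero class of degree four, killed by cup product with $\lambda^\perp$. As in Lemma \ref{lem:Class}, it is proportional to $\mathbf v$. So $\mathbf v$ is atomic with extended Mukai vector $\lambda$.

The support cycle of a sheaf with Mukai vector $\pm\mathbf v$ would be effective of class $\zeta_{\pm8}$. The class $\zeta_{-8}$ has negative degree. The class $\zeta_8$ is excluded by Theorem \ref{thm:Gap}(1), since $c_2(X)\cdot\zeta_8=24$.
\end{proof}

\section{Semistable sheaves on the Hilbert square}\label{sec:Limits}

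To each case of Lemma \ref{lem:Cases} we attach a polarized Hilbert square $(X_0,\lambda)$ of the same degree and divisibility.
\begin{enumerate}
\item[(A)] $S$ is a quartic, so $e=4$, and $\lambda=H-\delta$. The nef cone of $X_0$ is spanned by $H$ and $3H-4\delta$.
\item[(B)] $S$ is a double plane $\varphi:S\to\PP^2$, so $e=2$, and $\lambda=2H-\delta$. The nef cone of $X_0$ is spanned by $H$ and $3H-2\delta$.
\end{enumerate}
For the nef cones see \cite[Section 13]{BM}. In both cases $\lambda$ is ample, $(\lambda,H)=4$ and $(\lambda,\delta)=2$.

Throughout this section $a$ and $t$ are as in Lemma \ref{lem:Cases}. We let $F_0$ be a torsion-free, $\mu_\lambda$-semistable sheaf of rank two on $X_0$ with
\begin{equation}\label{eq:Chern}
c_1(F_0)=a\lambda,\qquad c_2(F_0)=\zeta_t,\qquad c_3(F_0)=c_4(F_0)=0 .
\end{equation}
We set $G=\rho^*F_0$, which is torsion-free because $\rho$ is flat.

\subsection{The destabilizing subsheaf}
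Let $d=d_1(\Delta(G))=d_2(\Delta(G))$. By \eqref{eq:Degree} we have
\[
d=3t-3a^2=\frac{3-a^2}2\ \text{ in case (A)},\qquad
d=\frac{4t}3-7a^2=\frac{2-11a^2}3\ \text{ in case (B)}.
\]
In both cases $d<0$. By Bogomolov's inequality \cite[Theorem 3.4.1]{HL}, the restriction of $G$ to the generic fiber of $p_1$ is slope unstable. Its maximal destabilizing subsheaf is defined over the function field of $S$, and extends to a saturated rank one subsheaf $G'\subset G$. Write
\[
\xi=2c_1(G')-c_1(G)=uH_1+vH_2-wE,\qquad u,v,w\in\Z .
\]
The sheaves $G'$ and $G/G'$ are ideal sheaves of subschemes of codimension at least two, twisted by line bundles. Hence
\begin{equation}\label{eq:Theta}
\Theta:=\Delta(G)+\xi^2=4\big(c_2(G')+c_2(G/G')\big)
\end{equation}
is the class of an effective cycle, possibly zero.

\begin{Lem}\label{lem:Signs}
We have $v>0$, $|w|<2v$, and $G'\cap\iota^*G'=0$. Moreover $u+v\le0$, and if $u+v=0$ then $w\ge0$.
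\end{Lem}

\begin{proof}
On the generic fiber of $p_1$, the class $\xi$ has positive degree, and its square is $ev^2-w^2=d_1(\Theta)-d>0$. So it lies in the positive cone, and it meets $H_2$ positively. This gives $v>0$ and $|w|<\sqrt e\,v\le2v$.

Assume that $G'\cap\iota^*G'\ne0$. Both subsheaves are saturated of rank one, so they are equal. By descent at the generic point, $G'=\rho^*F'$ for a saturated subsheaf $F'\subset F_0$. Then $2c_1(F')-c_1(F_0)=vH-w\delta$. Since
\[
(\lambda,vH-w\delta)=4v-2w>0,
\]
this contradicts the semistability of $F_0$.

Therefore $G'\oplus\iota^*G'\to G$ is injective. Taking determinants, we find that the class
\[
c_1(G)-c_1(G')-\iota^*c_1(G')=-\frac{u+v}2\,(H_1+H_2)+wE
\]
is effective or zero. Pushing it forward to $S\times S$ gives $u+v\le0$. If $u+v=0$, then $wE$ is effective or zero, so $w\geq 0$.
\end{proof}

\subsection{Degree two}

\begin{Prop}\label{prop:A}
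In case (A) there is no such sheaf $F_0$.
\end{Prop}

\begin{proof}
We first bound $uv$ using the symplectic form. Expanding $\rho^*(\sigma\bar\sigma)$ gives
\[
d+\tau(\Delta(G))=\int_{X_0}\Delta(F_0)\,\sigma\bar\sigma=-2a^2 .
\]
Let $A=w^2-d>0$. By \eqref{eq:dxi} we have $4v^2=A+d_1(\Theta)$ and $4u^2=A+d_2(\Theta)$. Using \eqref{eq:CS}, we get
\[
4|uv|\ \ge\ A+\sqrt{d_1(\Theta)d_2(\Theta)}\ \ge\ A-\tau(\Theta)\ =\ 2a^2+2w^2 .
\]
By Lemma \ref{lem:Signs} we have $u<0<v$, so
\begin{equation}\label{eq:uv}
uv\le-a^2/2 .
\end{equation}

Now we intersect $\Theta$ with the nef classes $H_1$ and $\rho^*N$, where $N=3H-4\delta$. We have $(\lambda,N)=4$ and $(H,N)=12$. By symmetry under $\iota$ and by \eqref{eq:Numbers},
\[
H_1\cdot\rho^*N\cdot\Delta(G)=\int_{X_0}(4\zeta_t-a^2\lambda^2)\,H\,N=80t-56a^2 .
\]
By \eqref{eq:Test}, Lemma \ref{lem:Signs} and \eqref{eq:uv},
\begin{align*}
H_1\cdot\rho^*N\cdot\xi^2&=48(v^2+2uv)-24w^2-32w(u+v)\\
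&\le48(v^2+2uv)-64v(u+v)\ \le\ 32uv\ \le\ -16a^2 .
\end{align*}
Since $\Theta$ is effective, it follows that $80t\ge72a^2$. Substituting $6t=5a^2+3$ gives $2a^2\le15$. This contradicts $a\ge3$.
\end{proof}

\subsection{Degree six}
Assume now that we are in case (B). The fibers of $\varphi$ form a Lagrangian plane $P\subset X_0$. Its preimage $\Gamma\subset B$ is the strict transform of the graph of the covering involution of $\varphi$. Under the isomorphism $\Gamma\cong S$, both $H_1$ and $H_2$ restrict to $H$. The divisor $E$ restricts to the ramification curve, of class $3H$.

Consider the linear form on $H^4(B,\Q)$ given by
\[
\Phi(\Sigma)=H_1\cdot(2H_1+H_2-E)\cdot\Sigma .
\]

\begin{Lem}\label{lem:Phi}
We have $\Phi(\Gamma)=0$. For every other irreducible surface $\Sigma\subset B$, we have $\Phi(\Sigma)\ge2d_1(\Sigma)\geq 0$.
\end{Lem}

\begin{proof}
The class $2H_1+H_2-E$ restricts to zero on $\Gamma$. Sending a pair of points to the line spanned by their images in $\PP^2$ defines a subsystem of $|H_1+H_2-E|$ with base locus $\Gamma$. Since $H_1$ is nef, we get $H_1\cdot(H_1+H_2-E)\cdot\Sigma\ge0$ for $\Sigma\ne\Gamma$. It remains to add $H_1^2\cdot\Sigma=2d_1(\Sigma)$.
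\end{proof}

Let $\sE=\rho_*\sO_B(2H_1)$ be the tautological bundle of $\sO_S(2H)$. Its pullback is a subsheaf of $\sO_B(2H_1)\oplus\sO_B(2H_2)$, and it is an extension
\begin{equation}\label{eq:Taut}
0\to\sO_B(2H_2-E)\to\rho^*\sE\to\sO_B(2H_1)\to0 .
\end{equation}
In particular $c_1(\sE)=\lambda$. We also have
\[
\sE|_P\cong\varphi_*\sO_S(2H)\cong\sO_P(2)\oplus\sO_P(-1).
\]
So $\lambda|_P$ is the class of a line, and there is a surjection $\sE\to\sO_P(-1)$, unique up to a scalar.

\begin{Prop}\label{prop:B}
In case (B) we have $a=1$ and $t=3$, and
\[
F_0\cong\ker\big(\sE\to\sO_P(-1)\big).
\]
\end{Prop}

\begin{proof}
\textbf{The numerical invariants.}
From \eqref{eq:Test} and \eqref{eq:c2} we get $\Phi(\rho^*\lambda^2)=42$ and $\Phi(\rho^*c_2(X_0))=114$. Hence $\Phi(\rho^*\zeta_t)=4t$, and
\[
\Phi(\Delta(G))=16t-42a^2=8-2a^2 .
\]
Lemma \ref{lem:Phi} and \eqref{eq:Test} now give
\[
0\le\Phi(\Theta)=8-2a^2-6w^2+4(u+v)(2v-w).
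\]
The last term is non-positive by Lemma \ref{lem:Signs}. Recall that $a$ is odd and that $\xi\equiv c_1(G)$ modulo $2$. So $w$ is odd, while $u$ and $v$ are even. It follows that
\[
a=1,\qquad w^2=1,\qquad u+v=0,\qquad\Phi(\Theta)=0 .
\]
Thus $t=3$, and $w=1$ by Lemma \ref{lem:Signs}.

Next, we have $H_1H_2\cdot\rho^*\lambda^2=30$ and $H_1H_2\cdot\rho^*c_2(X_0)=6$. Therefore
\[
0\le H_1H_2\cdot\Theta=42-8v^2-2,
\]
which forces $v=2$. We conclude that
\[
c_1(G')=2H_2-E,\qquad c_1(G/G')=2H_1,\qquad d_1(\Theta)=4 .
\]

\textbf{The embedding in $\sE$.}
The composition $G\to G/G'\subset\sO_B(2H_1)$ gives by adjunction a morphism $F_0\to\sE$. Its pullback to $B$, followed by the inclusion in $\sO_B(2H_1)\oplus\sO_B(2H_2)$, has kernel $G'\cap\iota^*G'=0$. So we obtain an exact sequence
\[
0\to F_0\to\sE\to\sT\to0 .
\]
Since $c_1(F_0)=c_1(\sE)$, the sheaf $\sT$ has dimension at most two. Its two-dimensional support cycle $[\sT]$ has class $\zeta_3-c_2(\sE)$. By \eqref{eq:Taut} and \eqref{eq:Theta}, this class pulls back to $\Theta/4$.

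The effective cycle $\rho^*[\sT]$ therefore has $d_1=1$ and $\Phi=0$. By Lemma \ref{lem:Phi} it contains $\Gamma$. On the other hand $\lambda^2\cdot\zeta_3=45$, while \eqref{eq:Taut} and \eqref{eq:Test} give $\lambda^2\cdot c_2(\sE)=44$. So $[\sT]$ has degree one, and $[\sT]=P$.

\textbf{The cokernel.}
Two general curves in $|2H|$ meet in $8$ points, so $c_2(\sE)^2=\binom82=28$. Also $\zeta_3^2=27$. Since $c_3$ and $c_4$ vanish for both $\sE$ and $F_0$, we find
\[
\lambda\cdot\ch_3(\sT)=\frac12\lambda^2\cdot P=\frac12,\qquad
\ch_4(\sT)=\frac{4\lambda^2\cdot P+2(28-27)}{24}=\frac14 .
\]
As $c_2(X_0)\cdot P=-3$, Riemann--Roch gives $\chi(\sT)=0$.

Let $\sT_1\subset\sT$ be the maximal subsheaf of dimension at most one. Then $\sT/\sT_1$ is a torsion-free sheaf of rank one on $P$, and it is a quotient of $\sO_P(2)\oplus\sO_P(-1)$. Its double dual is thus $\sO_P(k)$ with $k\ge-1$. By Grothendieck--Riemann--Roch,
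\[
\frac12=\lambda\cdot\ch_3(\sT)=k+\frac32+\lambda\cdot\ch_3(\sT_1).
\]
Hence $k=-1$ and $\sT_1$ has finite length. The summand $\sO_P(2)$ maps to zero in $\sT/\sT_1$, so $\sT/\sT_1\cong\sO_P(-1)$. Finally, $\chi(\sT)=0$ gives $\sT_1=0$.
\end{proof}

\section{Uniqueness of the tautological bundle}\label{sec:Proof}

\subsection{Sections of the limit}
We keep the notation of case (B), with $F_0=\ker(\sE\to\sO_P(-1))$. The sheaf $\sO_P(-1)$ has no cohomology. So by the K\"unneth formula
\begin{equation}\label{eq:Cohomology}
H^0(F_0)=H^0(S,\sO_S(2H))=H^0(\PP^2,\sO(2)),\qquad H^1(F_0)=0 .
\end{equation}
Let $s_0$ be the section given by a general conic, and let $C\subset S$ be the preimage of the conic. It is a smooth curve of genus $5$. Consider the reduced surface $Z_0=C^{(2)}\cup P$ in $X_0$.

\begin{Lem}\label{lem:Tangent}
We have $F_0/\sO\cdot s_0\cong I_{Z_0}(1)$, and $h^0(N_{Z_0/X_0})\le5$.
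\end{Lem}

\begin{proof}
As a section of $\sE$, $s_0$ has zero scheme the smooth Lagrangian surface $C^{(2)}$. So $\sE/\sO\cdot s_0\cong I_{C^{(2)}}(1)$. The restriction of $s_0$ to $P$ is the equation of the conic, in the summand $\sO_P(2)$. Hence the scheme $\gamma=C^{(2)}\cap P$ is a smooth conic. The image of $I_{C^{(2)}}(1)\to\sO_P(1)$ is then $\sO_P(-1)$, and the kernel is $I_{Z_0}(1)$. The first claim follows from the uniqueness of the surjection $\sE\to\sO_P(-1)$.

For the second claim we use the following fact from \cite[Section 5.2]{Bot2}. Suppose that two Lagrangian submanifolds meet along a smooth divisor $\gamma$. Then the normal bundle of their union restricts on each of them to the bundle of one-forms with logarithmic poles along $\gamma$. This gives an injection
\[
H^0(N_{Z_0/X_0})\hookrightarrow H^0\big(\Omega_{C^{(2)}}(\log\gamma)\big)\oplus H^0\big(\Omega_P(\log\gamma)\big).
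\]
The class of $\gamma$ is non-zero on both surfaces, so all these forms have zero residue. The two summands therefore have dimension $5$ and $0$.
\end{proof}

\subsection{Deformation to the general fourfold}

\begin{Thm}\label{thm:Bundles}
Fix $q$, $a$ and $t$ as in Lemma \ref{lem:Cases}, and let $(X,\lambda)$ be general in the corresponding moduli space. Let $F$ be a slope stable rank two bundle on $X$ with $c_1(F)=a\lambda$ and $c_2(F)=\zeta_t$. Then $X=F(Y)$ and $F\cong\sS^\vee$.
\end{Thm}

\begin{proof}
These bundles form a bounded family over the moduli space. So the locus of fourfolds carrying a counterexample is constructible. Assume that it is dense.

We can then find a smooth pointed curve $(T,0)$ and a smooth polarized family $\pi:\mathcal X\to T$ whose central fiber is the Hilbert square $(X_0,\lambda)$ of Section \ref{sec:Limits}, together with a family of counterexamples over $T\setminus\{0\}$. By Langton's theorem \cite{Lan}, it extends to a $T$-flat sheaf $\sF$ on $\mathcal X$ whose central fiber $F_0$ is torsion-free and slope semistable. By flatness, $F_0$ satisfies \eqref{eq:Chern}.

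Proposition \ref{prop:A} excludes case (A). So we are in case (B). By Proposition \ref{prop:B}, we have $a=1$ and $F_0\cong\ker(\sE\to\sO_P(-1))$.

After shrinking $T$, \eqref{eq:Cohomology} shows that $\pi_*\sF$ is locally free of rank $6$ and commutes with base change. Let $U$ be a small Zariski neighborhood of $[s_0]$ in the associated $\PP^5$-bundle over $T$. The cokernel of the universal section is flat over $U$. Its fibers are torsion-free, by Lemma \ref{lem:Tangent} and the openness of this condition. Its natural map to its determinant is thus fiberwise injective, and defines a flat family of subschemes. We obtain a morphism
\[
U\to\mathcal H:=\mathrm{Hilb}(\mathcal X/T),\qquad [s_0]\mapsto[Z_0].
\]

The surface $Z_0$ determines the conic, so $[s_0]$ is isolated in its fiber, and the image of $U$ has dimension $6$. By Lemma \ref{lem:Tangent}, the tangent space to $\mathcal H$ at $[Z_0]$ has dimension at most $6$. Hence $\mathcal H$ is smooth at $[Z_0]$, and $U$ dominates the unique irreducible component through this point.

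Up to a finite base change and shrinking, we may assume that over $T\setminus\{0\}$ the family $\mathcal X$ is the relative variety of lines of a family of general cubics. The bundles $\sS^\vee$ are the Serre bundles of the surfaces $F(Y_H)$. So they are generically slope stable, with the same Chern classes as the fibers of $\sF$. The argument above applies to them too. It produces the same limit $F_0$, and therefore the same component of $\mathcal H$.

It follows that, on a general fiber of $\pi$, a general section of $\sF$ has zero scheme a smooth surface $F(Y_H)$. The computation of $\Ext^1$ in Lemma \ref{lem:Serre} shows that $\sF$ restricts to $\sS^\vee$ on this fiber. This contradicts the choice of $\sF$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Since $X$ is very general, $\Pic(X)=\Z\lambda$. By Lemmas \ref{lem:Cases} and \ref{lem:Serre}, the surface $Z$ is the zero scheme of a section of a slope stable rank two bundle $F$ with invariants as in (A) or (B). There are countably many such invariants, so Theorem \ref{thm:Bundles} applies to $X$. It gives $X=F(Y)$ and $F\cong\sS^\vee$.

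We saw in the proof of Theorem \ref{thm:Bundles} that $h^0(\sS^\vee)=6$. So every section of $\sS^\vee$ comes from a linear form on $\PP^5$, and $Z=F(Y_H)$.
\end{proof}

\end{document}
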